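\documentclass[12pt, oneside]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{setspace}
\usepackage[round]{natbib}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem*{MaxTh}{Maximum Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Max}{\mathcal{M}ax}
\newcommand{\Min}{\mathcal{M}in}
\newcommand{\Adj}{\mathcal{A}dj}
\newcommand{\Dom}{\mathcal{D}}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\Gr}{Gr}

\title{An Exact Maximum Theorem for Incomplete Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\begin{abstract}
We characterize when limits of maximal elements of continuous, possibly incomplete, preferences are maximal. In arbitrary topological spaces, this happens exactly when no limit of maximal domains of comparability has a strict upper bound. We also characterize the domain continuity condition of Gorno and Rivello without their density and connectedness assumptions, answering two of their questions. In metric spaces, we show that the maximal elements form a compact-valued upper hemicontinuous correspondence if and only if they are the maximizers of a single jointly continuous Richter--Peleg utility. Even when this fails, every maximal element belongs to such a correspondence of maximal elements, and upper hemicontinuity holds generically if the optimal sets are closed. Among compact Hausdorff spaces of alternatives, the selection result for partial orders holds precisely for the metrizable ones.\vspace{10pt}\\
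\noindent \textit{Keywords:} incomplete preferences, maximum theorem, maximal elements, Richter--Peleg utility.\vspace{10pt}\\
\noindent \textit{JEL classifications:} C61, C62.
\end{abstract}

\maketitle

\section{Introduction}

Many arguments in economic theory need to know that a limit of optimal choices is optimal. For agents who maximize a utility function, this is guaranteed by a result of \citet{Berge1963}:

\begin{MaxTh}
Suppose $\Theta$ and $X$ are topological spaces, $u:\Theta\times X\to\mathbb{R}$ is continuous, and $K:\Theta\rightrightarrows X$ is continuous with nonempty compact values. Then $\theta\mapsto\arg\max_{x\in K(\theta)}u(\theta,x)$ is upper hemicontinuous with nonempty compact values.
\end{MaxTh}

The conclusion can fail for continuous preferences that are incomplete. The following example is adapted from \citet{GR}, henceforth GR.\footnote{Numbered results of GR refer to the arXiv version of November 2021. Theorem 3 of that version corresponds to Theorem 4 of the published article.}

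\begin{example}
\label{ex:consumer}
A consumer weakly prefers one bundle in $\mathbb{R}^2_+$ to another when it is weakly better according to both $q_1+q_2$ and $q_1+2q_2$. Her budget constraint is $q_1+pq_2\le 1$, where $p>0$. The only maximal bundle is $(0,1/p)$ if $p\le1$, and $(1,0)$ if $p\ge2$. If $1<p<2$, the whole budget line is maximal. Thus, upper hemicontinuity fails at $p=1$ and $p=2$.
\end{example}

In metric spaces, GR recover the conclusion under \textit{domain continuity}: limits of maximal domains of comparability must be maximal domains. They also show that domain continuity is equivalent to the preservation of maximal and minimal elements, provided that the limit preference is antisymmetric, feasible sets are order dense, and indifference classes are connected. They ask whether these provisos can be weakened, and whether their results extend to general topological spaces.

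We answer both questions. Theorem~\ref{th:maximum} gives a necessary and sufficient condition for the preservation of maximal elements in any topological space. It contains both GR's general theorem and Berge's theorem as stated above. Theorem~\ref{th:domain} and Proposition~\ref{prop:ties} determine what domain continuity requires when none of the three provisos holds.

We then ask what can be said with no condition on domains at all. Example~\ref{ex:consumer} suggests an answer. Each maximal bundle belongs to the demand of a consumer with utility $q_1+cq_2$, for some $1<c<2$, and this demand is upper hemicontinuous and always maximal. Moreover, the failure of upper hemicontinuity is confined to exceptional prices. Neither feature depends on linearity, convexity, or finite dimension. In metric spaces, a set of choices has only optimal limit points if and only if all these choices maximize one continuous utility that respects the preferences (Theorem~\ref{th:converse}). Hence, every maximal element lies in an upper hemicontinuous selection of maximal elements. A generic version of the Maximum Theorem holds as well (Theorem~\ref{th:free}). Unlike the results on domains, the selection result does not extend to general spaces: among compact Hausdorff spaces, it characterizes metrizability (Theorem~\ref{th:sharp}).

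Section~\ref{section:prelims} fixes the framework. Sections~\ref{section:MT} and~\ref{section:domain} contain the results on domains. Section~\ref{section:converse} proves the converse to Berge's theorem, and Section~\ref{section:free} presents the unconditional results and their limits. Section~\ref{section:literature} reviews earlier work and Section~\ref{section:discussion} concludes. The proofs are in Appendix~\ref{section:proofs}.

\section{Preliminaries}
\label{section:prelims}

Let $X$ be a topological space. No separation axiom is assumed unless stated. A \textit{problem} is a pair $(\succsim,K)$, where $K\subseteq X$ is nonempty and compact and $\succsim$ is a reflexive and transitive relation on $K$ that is closed in $K\times K$. We write $\sim$ for indifference and $\succ$ for strict preference.

An alternative $x\in K$ is \textit{maximal} if no $y\in K$ satisfies $y\succ x$, and \textit{minimal} if no $y\in K$ satisfies $x\succ y$. These alternatives form the sets $\Max(\succsim,K)$ and $\Min(\succsim,K)$. A \textit{domain} is a subset of $K$ whose elements are pairwise comparable, and $\Dom(\succsim,K)$ is the collection of domains that are maximal under inclusion. An element $x$ of $A\subseteq K$ is \textit{best} in $A$ if $x\succsim y$ for all $y\in A$; \textit{worst} elements are defined symmetrically. A \textit{strict upper bound} of $A$ is a point $z\in K$ with $z\succ y$ for all $y\in A$.

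\begin{definition}
A net of problems $\{(\succsim_\alpha,K_\alpha)\}$ \textit{approaches} the problem $(\succsim,K)$ if:
\begin{enumerate}[({A}1)]
\item Every open set containing $K$ eventually contains $K_\alpha$.
\item If $x,y\in K$ and $x\succsim y$ fails, there are open sets $V\ni x$ and $W\ni y$ such that, eventually, $x'\succsim_\alpha y'$ fails for all $x'\in V\cap K_\alpha$ and $y'\in W\cap K_\alpha$.
\end{enumerate}
\end{definition}

By (A2), weak preference passes to limits in $K$ along any subnet. Both conditions follow from the convergence assumed by GR, namely Hausdorff convergence of compact sets and of closed preferences on a metric space.

Given sets $A_\alpha\subseteq K_\alpha$, let $\LS A_\alpha$ be the set of points of $K$ all of whose neighborhoods meet $A_\alpha$ frequently. Equivalently, these are the limits in $K$ of points of the $A_\alpha$ along subnets. We use the same notation for sets of pairs, with $K\times K$ in place of $K$. The sets $A_\alpha$ \textit{converge} to $A$ if $A=\LS A_\alpha$ and every neighborhood of every point of $A$ meets $A_\alpha$ eventually. Subnets, which we index by $\beta$, then converge to $A$ as well.

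A \textit{limit domain} is the limit, along some subnet, of sets $D_\beta\in\Dom(\succsim_\beta,K_\beta)$. \textit{Domain continuity} holds if every limit domain belongs to $\Dom(\succsim,K)$. In GR's setting, convergence of nonempty compact sets in this sense is Hausdorff convergence, by Lemma~\ref{lemma:nets}(c). So domain continuity is exactly condition (3) of their Theorem 2.

Finally, consider problems $(\succsim_\theta,K(\theta))$ indexed by a topological space $\Theta$, and put $M(\theta):=\Max(\succsim_\theta,K(\theta))$. Define
\begin{align*}
G&:=\{(\theta,x)\mid x\in K(\theta)\}, & G_2&:=\{(\theta,x,y)\mid x,y\in K(\theta)\},\\
R&:=\{(\theta,x,y)\in G_2\mid x\succsim_\theta y\}, & P&:=\{(\theta,x,y)\in G_2\mid x\succ_\theta y\},
\end{align*}
with the topologies inherited from the products. The family is \textit{closed} if $K$ is upper hemicontinuous and $R$ is closed in $G_2$. In that case, if $\theta_\alpha\to\theta$, the problems at $\theta_\alpha$ approach the problem at $\theta$. A \textit{Berge family} is a closed family in which $K$ is also lower hemicontinuous. A correspondence is \textit{usco} if it is upper hemicontinuous with nonempty compact values. An \textit{usco selection} of $M$ is an usco correspondence $S$ with $S(\theta)\subseteq M(\theta)$ for all $\theta$. The graph of $M$ is denoted by $\Gr M$.

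\section{A General Maximum Theorem}
\label{section:MT}

Domain continuity forbids enlarging a limit domain in any way. For maximal elements, only enlargements from above matter.

\begin{theorem}
\label{th:maximum}
Let $X$ be any topological space and let $\{(\succsim_\alpha,K_\alpha)\}$ approach $(\succsim,K)$. The following are equivalent:
\begin{enumerate}
\item $\LS\Max(\succsim_\alpha,K_\alpha)\subseteq\Max(\succsim,K)$.
\item No limit domain has a strict upper bound.
\end{enumerate}
\end{theorem}

A maximal domain has no strict upper bound, so Theorem~\ref{th:maximum} contains Theorem 2 of GR. In terms of correspondences, it reads as follows.

\begin{corollary}
\label{cor:berge}
For a closed family on arbitrary topological spaces $\Theta$ and $X$, the following are equivalent:
\begin{enumerate}
\item $M$ is usco.
\item $\Gr M$ is closed in $G$.
\item For every convergent net $\theta_\alpha\to\theta$, no limit domain has a strict upper bound in $K(\theta)$.
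\end{enumerate}
\end{corollary}

Suppose $K$ is continuous and each $\succsim_\theta$ is represented by $u(\theta,\cdot)$, where $u:G\to\mathbb{R}$ is continuous. Then $K(\theta_\alpha)$ is the only maximal domain at $\theta_\alpha$, and lower hemicontinuity makes $K(\theta)$ the only limit domain. Thus (3) holds, and we recover Berge's theorem.

Condition (2) of Theorem~\ref{th:maximum} is strictly weaker than domain continuity, even for convex sets and a fixed partial order.

\begin{example}
\label{ex:triangle}
Give $\mathbb{R}^2$ the vector order, and let $K_n$ be the triangle with vertices $(0,0)$, $(1,-1/n)$, and $(2,2)$. Every limit domain contains $(2,2)$, so (2) holds. However, the segment from $(1,-1/n)$ to $(2,2)$ is a maximal domain in $K_n$, while its limit can be enlarged by adding $(0,0)$.
\end{example}

\section{A Characterization of Domain Continuity}
\label{section:domain}

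Call a pair $(x,y)\in K\times K$ \textit{adjacent} if $x\succsim y$ and no $z\in K$ satisfies $x\succ z\succ y$. Let $\Adj(\succsim,K)$ be the set of adjacent pairs. It includes all indifferent pairs, and $K$ is $\succsim$\textit{-dense} if it includes no others. For $D\subseteq K$, let $[D]$ be the set of points of $K$ that are indifferent to some point of $D$.

The next result reduces a condition on limits of sets to conditions on limits of points and pairs.

\begin{theorem}
\label{th:domain}
Let $X$ be any topological space and let $\{(\succsim_\alpha,K_\alpha)\}$ approach $(\succsim,K)$. The following are equivalent:
\begin{enumerate}
\item $[D]\in\Dom(\succsim,K)$ for every limit domain $D$.
\item Maximal elements, minimal elements, and adjacent pairs are preserved:
\begin{align*}
\LS\Max(\succsim_\alpha,K_\alpha)&\subseteq\Max(\succsim,K),\\
\LS\Min(\succsim_\alpha,K_\alpha)&\subseteq\Min(\succsim,K),\\
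\LS\Adj(\succsim_\alpha,K_\alpha)&\subseteq\Adj(\succsim,K).
\end{align*}
\end{enumerate}
If $\succsim$ is antisymmetric, both are equivalent to domain continuity.
\end{theorem}

Limits of indifferent pairs are indifferent, hence adjacent. So the third inclusion is automatic under density, and we obtain:

\begin{corollary}
\label{cor:dense}
If each $K_\alpha$ is $\succsim_\alpha$-dense, then (1) in Theorem~\ref{th:domain} holds if and only if maximal and minimal elements are preserved. If, in addition, $\succsim$ is antisymmetric, this is equivalent to domain continuity.
\end{corollary}

This is the equivalence in Theorem 3 of GR, without a metric and without connected indifference classes.\footnote{In the version cited, that theorem also asserts that $K$ is $\succsim$-dense. This assertion, which we do not use, is not correct as stated. Under the vector order, the sets $K_n=\{(0,0),(1,-1/n)\}$ are vacuously dense, but their limit is not.}

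None of the three inclusions is redundant. Example~\ref{ex:triangle} violates only the second, and its reflection through the origin violates only the first. The next example violates only the third.

\begin{example}
Under the vector order, let $K_n=\{(0,0),(1,2+1/n),(2,2),(3,3)\}$. The only maximal element is always $(3,3)$, and the only minimal element is always $(0,0)$. The pair $((2,2),(0,0))$ is adjacent in every $K_n$, but $(1,2)$ separates it in the limit.
\end{example}

When the limit preference has nontrivial indifference classes, domain continuity requires one more property.

\begin{proposition}
\label{prop:ties}
Let $X$ be Hausdorff and let $\{(\succsim_\alpha,K_\alpha)\}$ approach $(\succsim,K)$. Domain continuity holds if and only if (2) in Theorem~\ref{th:domain} holds together with:
\begin{enumerate}
\item[\textup{(T)}] If $x\sim z$ and $V\ni z$ is open, there is an open $W\ni x$ such that, eventually, every finite $\succsim_\alpha$-domain meeting $W$ is contained in a $\succsim_\alpha$-domain meeting $V$.
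\end{enumerate}
\end{proposition}

It is not enough to test (T) on domains of bounded size.

\begin{example}
Let $K_n\subseteq[0,1]$ consist of $n$ levels, where level $i$ contains $i/(3n^2)$ and $1-i/(3n^2)$. Higher levels are strictly preferred, and the two points of a level are incomparable. These problems approach $K=\{0,1\}$ with $0\sim1$, and the three inclusions hold trivially. A domain with fewer than $n$ elements misses a level, so either point of that level can be added to it. Yet $\{i/(3n^2)\mid 1\le i\le n\}$ is a maximal domain whose limit $\{0\}$ is not maximal.
\end{example}

\section{A Converse to Berge's Theorem}
\label{section:converse}

One way to obtain a maximum theorem is to complete the preferences continuously and then apply Berge's theorem. We now show that, in metric spaces, every valid instance arises in this way.

\begin{definition}
A \textit{scalarization} of a family is a continuous function $u:G\to\mathbb{R}$ such that $x\succsim_\theta y$ implies $u(\theta,x)\ge u(\theta,y)$, and $x\succ_\theta y$ implies $u(\theta,x)>u(\theta,y)$. We write $M_u(\theta):=\arg\max_{x\in K(\theta)}u(\theta,x)$.
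\end{definition}

In other words, a scalarization is a jointly continuous Richter--Peleg utility. In a Berge family, $M_u$ is an usco selection of $M$ and its graph is closed in $G$, by the remark after Corollary~\ref{cor:berge}. Recall that an $F_\sigma$ set is a countable union of closed sets.

\begin{theorem}
\label{th:converse}
Let $\Theta$ be paracompact and Hausdorff, and let $X$ be any topological space. A Berge family has a scalarization if and only if $P$ is an $F_\sigma$ subset of $G_2$. In that case, the following are equivalent for every $F\subseteq G$:
\begin{enumerate}
\item The closure of $F$ in $G$ is contained in $\Gr M$.
\item $F\subseteq\Gr M_u$ for some scalarization $u$.
\end{enumerate}
In particular, $M$ is then usco if and only if $M=M_u$ for some scalarization $u$.
\end{theorem}

The $F_\sigma$ condition is automatic in two cases. If $\Theta$ and $X$ are metrizable, then $P$ is the intersection of a closed and an open subset of the metrizable space $G_2$. If $X$ has a compatible metric $d$ and all preferences are antisymmetric, then $P=\bigcup_k\{(\theta,x,y)\in R\mid d(x,y)\ge1/k\}$.

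Theorem~\ref{th:converse} therefore gives an exact replacement for domain continuity in GR's setting. Suppose $(\succsim_n,K_n,x_n)$ converges to $(\succsim,K,x)$ in their sense, and each $x_n$ is maximal. Take $\Theta=\mathbb{N}\cup\{\infty\}$ and $F=\{(n,x_n)\mid n\in\mathbb{N}\}$. Then $x$ is maximal \textit{if and only if} there is a scalarization $u$ such that $x_n$ maximizes $u(n,\cdot)$ on $K_n$ for every $n$.

\section{Unconditional Maximum Theorems}
\label{section:free}

The next result makes no assumption about domains. Recall that a set is \textit{meager} if it is a countable union of nowhere dense sets.

\begin{theorem}
\label{th:free}
Consider a Berge family with $X$ metrizable.
\begin{enumerate}[(a)]
\item Suppose $\Theta$ is metrizable, or else $\Theta$ is paracompact and Hausdorff and all preferences are antisymmetric. For every $\theta_0$ and $x_0\in M(\theta_0)$, there is an usco selection $S$ of $M$ with $x_0\in S(\theta_0)$.
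\item Let $\Theta$ be arbitrary. There is a meager set $\Theta_0$ such that, whenever $\theta_\alpha\to\theta\notin\Theta_0$, every point of $\LS M(\theta_\alpha)$ is $\succsim_\theta$-indifferent to a point in the closure of $M(\theta)$. Consequently, $M$ is upper hemicontinuous at every $\theta\notin\Theta_0$ for which $M(\theta)$ is closed.
\end{enumerate}
\end{theorem}

In (a), we may take $\Theta$ to be the space of all pairs $(\succsim,K)$ considered by GR, with the Hausdorff metric topology. Thus, on every metric space, there is a single usco rule that chooses maximal elements for all continuous preferences and all compact feasible sets. The rule can be made to contain any one prescribed optimal choice.

Part (b) cannot be improved in two respects. First, the closure is needed. For the constant family given by the vector order on $\{(t,-t)\mid 0\le t\le1\}\cup\{(0,1)\}$, the point $(0,0)$ is a limit of maximal elements but is not maximal. Second, the exceptional set can contain any given meager set.

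\begin{example}
Let $Z_1,Z_2,\ldots$ be closed nowhere dense subsets of $\Theta$. Let $K(\theta)=\{0\}\cup\{\pm1/k\mid k\in\mathbb{N}\}$, and let $1/k\succ_\theta-1/k$ when $\theta\in Z_k$. No other distinct points are comparable. This is a Berge family and every $M(\theta)$ is closed. At each $\theta\in Z_k$, the isolated point $-1/k$ is not maximal, although it is maximal at arbitrarily close parameters. So upper hemicontinuity fails throughout $\bigcup_kZ_k$.
\end{example}

One would like part (a) to hold in the generality of Berge's theorem. It does not, even for a fixed preference and menus with at most two elements.

\begin{example}
Let $X=I\cup\{\infty\}$ be the one-point compactification of an uncountable discrete space $I$. Let $i\succ\infty$ for all $i\in I$, with distinct points of $I$ incomparable. Put $\Theta=X\times X$ and $K(a,b)=\{a,b\}$. This is a Berge family.

Suppose $S$ is an usco selection of $M$. Then $S(i,\infty)=S(\infty,i)=\{i\}$, which is open. So there is a finite set $F_i\subseteq I$ with $S(i,j)=S(j,i)=\{i\}$ for all $j\in I\setminus F_i$. Choose a countably infinite $J\subseteq I$, then $j\in I\setminus(J\cup\bigcup_{i\in J}F_i)$, and then $i\in J\setminus F_j$. We obtain $\{i\}=S(i,j)=\{j\}$, a contradiction.
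\end{example}

In fact, the topological hypotheses are exact in the following sense.

\begin{theorem}
\label{th:sharp}
\leavevmode
\begin{enumerate}[(a)]
\item A compact Hausdorff space $X$ is metrizable if and only if $M$ has an usco selection for every Berge family of antisymmetric preferences with alternatives in $X$ and a compact Hausdorff parameter space.
\item A Tychonoff space $\Theta$ is paracompact if and only if every Berge family indexed by $\Theta$ for which $P$ is $F_\sigma$ has a scalarization.
\end{enumerate}
\end{theorem}

\section{Related literature}
\label{section:literature}

The closest work is GR, which builds on the relation between maximal elements and maximal domains in \citet{Gorno2018}. The sufficiency half of Theorem~\ref{th:maximum} is their argument, carried out with nets and one-sided convergence. The device of splitting a maximal domain into two compact pieces to find an adjacent pair appears, for a single problem, in \citet{GRconnected}. We apply it along the net, which avoids connectedness. Hyperspaces of maximal chains in a single compact ordered space were studied by \citet{FW1966} and \citet{TW1969}, and we claim no novelty for Corollary~\ref{cor:dense} in the case of a constant net.

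\citet{Walker1979} extends Berge's theorem to open strict preferences. \citet{TZ1995} give necessary and sufficient conditions of the transfer continuity type, and \citet{KU2020} study upper hemicontinuous selections of maximizers of discontinuous objectives. Our conditions concern the order structure of closed weak preferences.

\citet{Levin1983} proves that a jointly continuous Richter--Peleg utility exists when $\Theta$ is metrizable and $X$ is separable, locally compact, and metrizable. Together with Berge's theorem, this already yields some usco selection in that setting and, by an embedding in the Hilbert cube, for every separable metrizable $X$. Theorem~\ref{th:converse} adds an exact criterion for arbitrary $X$ and, more importantly here, control over the set of maximizers. Its proof follows the method of \citet{Nachbin1965}. See \citet{Minguzzi2013} for related uses of that method, and \citet{OCallaghan2015} for the role of the parameter space when preferences are complete.

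For a single problem, \citet{White1980} describes maximal elements as maximizers of Richter--Peleg utilities. The inverse maximum theorems of \citet{Komiya1997} and \citet{CF2022} realize a given correspondence as a set of maximizers, but their objective need not respect a given preference.

The category argument for Theorem~\ref{th:free}(b) adapts that of \citet{Fort1951}, which has been used for vector optimization with a fixed ordering cone by \citet{Yu1992} and \citet{XZ2006}. Here, preferences vary, and $M$ need be neither upper nor lower hemicontinuous. Theorem~\ref{th:sharp} rests on theorems of \citet{Tamano1960} and \citet{Gruenhage1984}.

\section{Discussion}
\label{section:discussion}

Whether a metric matters for incomplete preferences depends on the kind of result one wants. Results stated in terms of domains hold in every topological space, and they can be made exact. The unconditional selection theorem holds in metric spaces, and it fails for every compact Hausdorff space of alternatives that is not metrizable.

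Two limitations remain. First, we have not characterized the noncompact spaces of alternatives for which usco selections always exist. Second, the selections need not have convex values, so equilibrium existence requires further assumptions. Convex upper contour sets are not enough. Let $\Theta=K(\theta)=[0,1]$, and let $\succsim_\theta$ be the unanimity ranking of $\max\{x-\theta,0\}$ and $\max\{\theta-x,0\}$. Then $\theta\notin M(\theta)$ for every $\theta$.

\appendix

\section{Proofs}
\label{section:proofs}

The first lemma collects known facts; see \citet{Gorno2018}.

\begin{lemma}
\label{lemma:single}
In any problem $(\succsim,K)$:
\begin{enumerate}[(a)]
\item Every domain lies in a maximal domain. A maximal domain contains every point of $K$ comparable with all its elements, and it is closed in $K$.
\item Every nonempty compact domain has a best and a worst element.
\item A best element of a maximal domain is maximal. Hence, for every $x\in K$, some maximal $y$ satisfies $y\succsim x$.
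\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) is Zorn's lemma. A maximal domain $D$ equals the set of points comparable with all its elements, which is an intersection of closed sets. For (b), the upper contour sets within the domain are closed and have the finite intersection property, and so do the lower ones. For (c), if $y$ is best in $D$ and $z\succ y$, then $z$ is comparable with all of $D$. So $z\in D$, which is impossible. For the last claim, take $D\ni x$.
\end{proof}

\begin{lemma}
\label{lemma:nets}
Let $\{(\succsim_\alpha,K_\alpha)\}$ approach $(\succsim,K)$, and let $A_\alpha\subseteq K_\alpha$ be nonempty.
\begin{enumerate}[(a)]
\item Every net of points $x_\alpha\in K_\alpha$ has a subnet converging to a point of $K$.
\item $\{A_\alpha\}$ has a convergent subnet.
\item If $A_\alpha$ converges to $A$, then $A$ is nonempty and compact, and every open set containing $A$ eventually contains $A_\alpha$. If the $A_\alpha$ are domains, so is $A$.
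\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, each point of $K$ has an open neighborhood that $x_\alpha$ eventually avoids. Finitely many of these cover $K$, and their union contradicts (A1).

(b) Let $\tau$ be the topology of $X$. For each $\alpha$, record which open sets meet $A_\alpha$. This defines a net in the compact space $\{0,1\}^\tau$. Along a convergent subnet, every open set that is met frequently is met eventually.

(c) The set $A=\LS A_\alpha$ is closed in $K$, and it is nonempty by (a). Let $U\supseteq A$ be open. If $A_\alpha\not\subseteq U$ frequently, then (a) gives a subnet of points of $A_\beta\setminus U$ converging to a point of $K\setminus U$. That point lies in $A$, a contradiction. Finally, suppose $x,y\in A$ are incomparable. Two applications of (A2) give neighborhoods of $x$ and $y$ between which there are eventually no comparisons. Since $A_\alpha$ eventually meets both, it is eventually not a domain.
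\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:maximum}]
$(1)\Rightarrow(2)$. Let maximal domains $D_\beta$ converge to $D$, and let $x_\beta$ be best in $D_\beta$. By Lemma~\ref{lemma:single}, $x_\beta$ exists and is maximal. Along a subnet, $x_\beta\to x\in K$. Then $x\in D$, and $x$ is maximal by (1). So $D$ has no strict upper bound.

$(2)\Rightarrow(1)$. Let $x_\beta\in\Max(\succsim_\beta,K_\beta)$ converge to $x\in K$. Choose maximal domains $D_\beta\ni x_\beta$ and, passing to a subnet, let them converge to $D$. Being maximal, $x_\beta$ is best in $D_\beta$. Each $w\in D$ is a limit of points of the $D_\beta$ along a further subnet, so $x\succsim w$ by (A2). Any $z\succ x$ would therefore be a strict upper bound of $D$. Hence, $x$ is maximal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:berge}]
Conditions (2) and (3) are equivalent by Theorem~\ref{th:maximum}.

Assume (2). Each $M(\theta)$ is nonempty by Lemma~\ref{lemma:single} and closed in $K(\theta)$, hence compact. If upper hemicontinuity fails at $\theta$, there are an open set $U\supseteq M(\theta)$, a net $\theta_\alpha\to\theta$, and points $x_\alpha\in M(\theta_\alpha)\setminus U$. By Lemma~\ref{lemma:nets}(a), a subnet converges to a point of $K(\theta)\setminus U$. By (2), this point is in $M(\theta)$, a contradiction.

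Assume (1), and let $(\theta_\alpha,x_\alpha)\in\Gr M$ converge to $(\theta,x)\in G$. The proof of Lemma~\ref{lemma:nets}(a), with $M$ in place of $K$, gives a subnet of $\{x_\alpha\}$ converging to some $m\in M(\theta)$. This subnet also converges to $x$. Since $x_\alpha\succsim_{\theta_\alpha}x_\alpha$ and $R$ is closed, we have $x\sim_\theta m$. So $x\in M(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:domain}]
$(1)\Rightarrow(2)$. A strict upper bound of a limit domain $D$ would lie outside $[D]$ and be comparable with all of $[D]$. So there is none, and Theorem~\ref{th:maximum} gives the first inclusion. Reversing all preferences gives the second.

For the third, let adjacent pairs $(x_\beta,y_\beta)$ converge to $(x,y)\in K\times K$. Then $x\succsim y$. Choose maximal domains $D_\beta\supseteq\{x_\beta,y_\beta\}$ and, passing to a subnet, let them converge to $D$. By adjacency, each $w\in D_\beta$ satisfies $w\succsim_\beta x_\beta$ or $y_\beta\succsim_\beta w$. By (A2), each $w\in D$ satisfies $w\succsim x$ or $y\succsim w$. If $x\succ z\succ y$, then every point of $D$ is strictly better or strictly worse than $z$. Thus $z\notin[D]$ and $[D]\cup\{z\}$ is a domain, contrary to (1). So $(x,y)$ is adjacent.

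$(2)\Rightarrow(1)$. Let maximal domains $D_\beta$ converge to $D$. By Lemma~\ref{lemma:nets}(c), $D$ is a compact domain, so $[D]$ is a domain. Suppose some $z\in K\setminus[D]$ is comparable with all of $[D]$. The compact sets
\[
A:=\{w\in D\mid w\succsim z\},\qquad B:=\{w\in D\mid z\succsim w\}
\]
cover $D$, and $a\succ z\succ b$ for all $a\in A$ and $b\in B$. By Theorem~\ref{th:maximum}, applied to the preferences and to their reversals, $z$ is neither a strict upper bound nor a strict lower bound of $D$. So $A$ and $B$ are nonempty.

Apply (A2) to each pair $(b,a)\in B\times A$. Taking finite subcovers, first of $B$ for fixed $a$ and then of $A$, we obtain open sets $U\supseteq A$ and $V\supseteq B$ such that, eventually,
\begin{equation}
\label{eq:separate}
b'\succsim_\beta a'\ \text{ fails for all } b'\in V\cap K_\beta \text{ and } a'\in U\cap K_\beta.
\end{equation}
By reflexivity, \eqref{eq:separate} implies $U\cap V\cap K_\beta=\emptyset$. Eventually, $D_\beta$ also meets both $U$ and $V$ and is contained in $U\cup V$, by Lemma~\ref{lemma:nets}(c). For such $\beta$, the sets $D_\beta\cap U=D_\beta\setminus V$ and $D_\beta\cap V=D_\beta\setminus U$ are nonempty compact domains. Let $a_\beta$ be worst in the first and $b_\beta$ be best in the second. They are comparable, so $a_\beta\succ_\beta b_\beta$ by \eqref{eq:separate}.

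The pair $(a_\beta,b_\beta)$ is adjacent. Indeed, a point strictly between them would be comparable with all of $D_\beta$, and so would belong to $D_\beta$. But it could belong to neither of the two pieces.

Along a subnet, $(a_\beta,b_\beta)$ converges to some $(a,b)\in D\times D$. Since $a_\beta\notin V$ and $b_\beta\notin U$, we have $a\in A$ and $b\in B$. Hence $a\succ z\succ b$, contrary to the third inclusion.

Finally, if $\succsim$ is antisymmetric, then $[D]=D$ and (1) is domain continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ties}]
Every maximal domain satisfies $D=[D]$. By Theorem~\ref{th:domain}, it suffices to show that (T) holds if and only if $D=[D]$ for every limit domain $D$.

Suppose (T) fails for $x$, $z$, and $V$. For each open $W\ni x$ and each $\alpha$, there is then an index $\alpha'\ge\alpha$ and a finite $\succsim_{\alpha'}$-domain meeting $W$ that lies in no domain meeting $V$. Extend it to a maximal domain, which must miss $V$. Indexed by the pairs $(W,\alpha)$, these choices define a subnet. A further subnet converges to a limit domain that contains $x$ but not $z$.

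Conversely, assume (T). Suppose maximal domains $D_\beta$ converge to $D$, and $z\sim x$ with $x\in D$ and $z\notin D$. As $X$ is Hausdorff and $D$ is compact, there are disjoint open sets $U\supseteq D$ and $V\ni z$. Take $W$ from (T). Eventually, $D_\beta$ lies in $U$ and meets $W$. Each point of the compact set $K_\beta\setminus U$ is then incomparable with some point of $D_\beta$, and incomparability with a given point is an open condition in $K_\beta$. So there is a finite $C\subseteq D_\beta$ such that each point of $K_\beta\setminus U$ is incomparable with some point of $C$. Add a point of $D_\beta\cap W$ to $C$. The result is a finite domain that meets $W$ and lies in no domain meeting $V$, contrary to (T).
\end{proof}

We turn to Theorem~\ref{th:converse}. Preorder $G$ by placing $(\theta,x)$ above $(\theta',y)$ when $\theta=\theta'$ and $x\succsim_\theta y$. For $A\subseteq G$, let ${\uparrow}A$ and ${\downarrow}A$ be the sets of points above and below some point of $A$, and let $A(\theta):=\{x\mid(\theta,x)\in A\}$. The set $A$ is \textit{increasing} if $A={\uparrow}A$ and \textit{decreasing} if $A={\downarrow}A$. Monotonicity of functions on $G$ is understood in the weak sense.

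\begin{lemma}
\label{lemma:proper}
In a closed family, the projection $G\to\Theta$ and both projections $G_2\to G$ map closed sets to closed sets. If $A\subseteq G$ is closed, so are ${\uparrow}A$ and ${\downarrow}A$.
\end{lemma}

\begin{proof}
Take a net in a closed set whose projection converges to a point with parameter $\theta$. By Lemma~\ref{lemma:nets}(a), the omitted coordinate converges along a subnet to a point of $K(\theta)$. The resulting limit belongs to the closed set, which proves the first claim. The set ${\uparrow}A$ is a projection of the closed set $\{(\theta,x,y)\in R\mid(\theta,y)\in A\}$, and ${\downarrow}A$ is handled symmetrically.
\end{proof}

We use the following result of \citet[Chapter I, Theorem 1]{Nachbin1965}. Suppose that, in a preordered topological space, any two disjoint closed sets $A$ and $B$, with $A$ increasing and $B$ decreasing, are contained in disjoint open sets that are increasing and decreasing, respectively. Then, for each such pair, some continuous increasing function into $[0,1]$ equals $1$ on $A$ and $0$ on $B$.

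\begin{lemma}
\label{lemma:urysohn}
Consider a closed family with $\Theta$ paracompact and Hausdorff. If $A,B\subseteq G$ are disjoint and closed, with $A$ increasing and $B$ decreasing, there is a continuous increasing $f:G\to[0,1]$ equal to $1$ on $A$ and $0$ on $B$.
\end{lemma}

\begin{proof}
Fix $\theta$. The compact set $\{\theta\}\times B(\theta)\times A(\theta)\subseteq G_2$ misses $R$, because $A$ is increasing and disjoint from $B$. It therefore misses the closure of $R$ in $\Theta\times X\times X$. By the tube lemma, there are open sets $N_\theta\ni\theta$, $V_\theta\supseteq B(\theta)$, and $U_\theta\supseteq A(\theta)$ such that $N_\theta\times V_\theta\times U_\theta$ misses $R$. (If a section is empty, use the empty set for it and $X$ for the other.) By reflexivity,
\[
U_\theta\cap V_\theta\cap K(\theta')=\emptyset\quad\text{for all }\theta'\in N_\theta.
\]
By Lemma~\ref{lemma:proper}, the projections on $\Theta$ of $A\setminus(\Theta\times U_\theta)$ and $B\setminus(\Theta\times V_\theta)$ are closed. They miss $\theta$. Shrinking $N_\theta$, we may thus assume that $A(\theta')\subseteq U_\theta$ and $B(\theta')\subseteq V_\theta$ for all $\theta'\in N_\theta$.

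By paracompactness, $\Theta$ has a locally finite closed cover $\{C_i\}$ with $C_i\subseteq N_{\theta_i}$ for some $\theta_i$. Put
\[
U:=G\setminus\bigcup_i\big(C_i\times(X\setminus U_{\theta_i})\big),\qquad V:=G\setminus\bigcup_i\big(C_i\times(X\setminus V_{\theta_i})\big).
\]
These sets are open by local finiteness. They are disjoint, with $A\subseteq U$ and $B\subseteq V$. By Lemma~\ref{lemma:proper}, $G\setminus{\downarrow}(G\setminus U)$ is an open increasing subset of $U$, and it contains $A$ because $A$ is increasing. Likewise, $G\setminus{\uparrow}(G\setminus V)$ is an open decreasing subset of $V$ containing $B$. Nachbin's theorem now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
If $u$ is a scalarization, then $P$ is the union of the closed sets $\{(\theta,x,y)\in R\mid u(\theta,x)\ge u(\theta,y)+1/k\}$. Conversely, suppose $P=\bigcup_{k\ge1}P_k$, with each $P_k$ closed in $G_2$.

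\textit{Step 1: existence of a scalarization.} Fix $k$ and $\theta$. For each $(\theta,x,y)\in P_k$, the sets ${\uparrow}\{(\theta,x)\}$ and ${\downarrow}\{(\theta,y)\}$ are disjoint, and they are closed because $\{\theta\}$ and the contour sets are. Lemma~\ref{lemma:urysohn} gives a continuous increasing $f:G\to[0,1]$ with $f(\theta,x)>f(\theta,y)$. This inequality persists on a neighborhood of $(x,y)$ in $K(\theta)\times K(\theta)$, and the section of $P_k$ at $\theta$ is compact. Averaging finitely many such functions, we obtain a continuous increasing $g_\theta:G\to[0,1]$ such that $g_\theta(\theta,x)>g_\theta(\theta,y)$ whenever $(\theta,x,y)\in P_k$. If the section is empty, take $g_\theta=0$.

By Lemma~\ref{lemma:proper}, the set $\{(\theta',x,y)\in P_k\mid g_\theta(\theta',x)\le g_\theta(\theta',y)\}$ has a closed projection on $\Theta$. The complement $N_\theta$ of this projection is an open neighborhood of $\theta$. Take a locally finite partition of unity $\{\varphi_i\}$ on $\Theta$, with $\varphi_i$ vanishing outside some $N_{\theta_i}$, and put
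\[
v_k(\theta,x):=\sum_i\varphi_i(\theta)\,g_{\theta_i}(\theta,x).
\]
Then $v_k:G\to[0,1]$ is continuous and increasing, and $v_k(\theta,x)>v_k(\theta,y)$ on $P_k$. Hence $v:=\sum_k2^{-k}v_k$ is a scalarization with values in $[0,1]$.

\textit{Step 2: $(1)\Rightarrow(2)$.} Let $A:={\uparrow}\overline{F}$, where $\overline F$ is the closure of $F$ in $G$, and let
\[
B_k:={\downarrow}\{(\theta,y)\mid(\theta,x,y)\in P_k\text{ for some }x\}.
\]
These sets are closed by Lemma~\ref{lemma:proper}. A point above a maximal element is maximal, so $A\subseteq\Gr M$. A point below a nonmaximal element is nonmaximal, so $\bigcup_kB_k=G\setminus\Gr M$. Lemma~\ref{lemma:urysohn} gives continuous increasing functions $f_k:G\to[0,1]$ equal to $1$ on $A$ and $0$ on $B_k$. The function $h:=\sum_k2^{-k}(1-f_k)$ is continuous, nonnegative, and decreasing. It vanishes on $F$ and is positive outside $\Gr M$. Define
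\[
u:=-h\cdot(2-v).
\]
Since $h$ and $2-v$ are nonnegative and decreasing, $u$ is increasing. If $x\succ_\theta y$, then $y$ is not maximal, so $h(\theta,y)>0$ and
\[
h(\theta,x)\big(2-v(\theta,x)\big)\le h(\theta,y)\big(2-v(\theta,x)\big)<h(\theta,y)\big(2-v(\theta,y)\big).
\]
Thus, $u$ is a scalarization. As $u\le0$ on $G$ and $u=0$ on $F$, we have $F\subseteq\Gr M_u$.

\textit{Step 3: the remaining claims.} The set $\Gr M_u$ is closed in $G$ and contained in $\Gr M$, so (2) implies (1). If $M$ is usco, then $\Gr M$ is closed by Corollary~\ref{cor:berge}. Step 2 with $F=\Gr M$ then gives $M=M_u$. Conversely, every $M_u$ is usco.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
(a) In both cases, $\Theta$ is paracompact and Hausdorff and $P$ is $F_\sigma$. Apply Theorem~\ref{th:converse} to the closed set $F=\{(\theta_0,x_0)\}$, and take $S=M_u$.

(b) Fix a compatible metric on $X$. Metric spaces are paracompact, so for each $n$ there is a locally finite open cover $\mathcal{B}_n$ of $X$ by sets of diameter less than $1/n$. Let $\mathcal{U}_n$ be the collection of finite unions of members of $\mathcal{B}_n$. For $U\in\mathcal{U}_n$, let $O_U$ be the interior of $\{\theta\mid M(\theta)\cap U\ne\emptyset\}$, and put $Z_n:=\bigcup_{U\in\mathcal{U}_n}\partial O_U$.

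Since $K$ is usco, each parameter has an open neighborhood $N$ such that $\bigcup_{\theta\in N}K(\theta)$ meets only finitely many members of $\mathcal{B}_n$. So there are only finitely many distinct sets $O_U\cap N$ with $U\in\mathcal{U}_n$. The boundary of an open set is nowhere dense, so $Z_n\cap N$ is nowhere dense. Hence $Z_n$ is nowhere dense, and $\Theta_0:=\bigcup_nZ_n$ is meager.

We claim that, if $x\in M(\theta)$ and $U\in\mathcal{U}_n$ contains the $\succsim_\theta$-indifference class of $x$, then $\theta\in O_U$. Otherwise, there is a net $\theta_\gamma\to\theta$ with $M(\theta_\gamma)\cap U=\emptyset$. By lower hemicontinuity, along a subnet there are points $x_\gamma\in K(\theta_\gamma)$ converging to $x$. Choose $y_\gamma\in M(\theta_\gamma)$ with $y_\gamma\succsim_{\theta_\gamma}x_\gamma$. Along a further subnet, $y_\gamma\to y\in K(\theta)\setminus U$, and $y\succsim_\theta x$. Since $x$ is maximal, $y\sim_\theta x$. So $y\in U$, a contradiction.

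Now let $\theta\notin\Theta_0$, and let $(\theta_\beta,x_\beta)\in\Gr M$ converge to $(\theta,x)\in G$. Let $I$ and $I_\beta$ be the indifference classes of $x$ at $\theta$ and of $x_\beta$ at $\theta_\beta$. Fix $n$, and let $U\in\mathcal{U}_n$ be the union of the finitely many members of $\mathcal{B}_n$ that meet the compact set $I$. Eventually $I_\beta\subseteq U$. Indeed, Lemma~\ref{lemma:nets}(a) and (A2) would otherwise produce a point of $I\setminus U$.

By the claim, $\theta_\beta\in O_U$ eventually, so $\theta$ is in the closure of $O_U$. As $\theta\notin\partial O_U$, we have $\theta\in O_U$. Thus $M(\theta)$ contains a point within $1/n$ of $I$. Since $n$ is arbitrary and $I$ is compact, $I$ meets the closure of $M(\theta)$.

If $M(\theta)$ is closed, then $x$ is indifferent to a maximal element, so $x\in M(\theta)$. Upper hemicontinuity at $\theta$ follows as in the proof of Corollary~\ref{cor:berge}.
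\end{proof}

The last proof uses two results from topology. By \citet{Tamano1960}, a Tychonoff space $Y$ is paracompact if and only if $Y\times\beta Y$ is normal, where $\beta Y$ is its \v{C}ech--Stone compactification. By \citet{Gruenhage1984}, a compact Hausdorff space $X$ is metrizable if and only if $X^2\setminus\Delta$ is paracompact, where $\Delta$ is the diagonal.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
The ``only if'' statements follow from Theorems~\ref{th:free}(a) and~\ref{th:converse}.

(a) Suppose $X$ is not metrizable, and let $Y:=X^2\setminus\Delta$. By the two results just quoted, $Y\times\beta Y$ contains disjoint closed sets $C$ and $C'$ that have no disjoint neighborhoods. The space $\Theta:=X^2\times\beta Y$ is compact and Hausdorff, and $Y\times\beta Y$ is open in it.

For $\theta=(a,b,t)$, let $K(\theta):=\{a,b\}$. Put $a\succ_\theta b$ if $\theta\in C$, and $b\succ_\theta a$ if $\theta\in C'$. No other distinct points are comparable. These preferences are antisymmetric and $K$ is continuous. The closures $\overline C$ and $\overline{C'}$ in $\Theta$ add only parameters with $a=b$. Therefore, $R$ is the union of the three closed sets
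\[
\{(\theta,x,x)\mid x\in K(\theta)\},\qquad\{(\theta,a,b)\mid\theta\in\overline C\},\qquad\{(\theta,b,a)\mid\theta\in\overline{C'}\},
\]
and we have a Berge family.

Suppose $S$ is an usco selection of $M$. Let $O$ and $O'$ be the sets of $\theta=(a,b,t)\in Y\times\beta Y$ with $S(\theta)=\{a\}$ and $S(\theta)=\{b\}$, respectively. They are disjoint, with $C\subseteq O$ and $C'\subseteq O'$. Given $\theta\in O$, choose disjoint open sets $V\ni a$ and $W\ni b$. For all $\theta'=(a',b',t')$ near $\theta$, we have $S(\theta')\subseteq V$ and $b'\in W$, so $S(\theta')=\{a'\}$. Thus $O$ is open, and so is $O'$ by symmetry. This contradicts the choice of $C$ and $C'$.

(b) Suppose $\Theta$ is not paracompact. Then $\Theta\times\beta\Theta$ contains disjoint closed sets $C$ and $C'$ with no disjoint neighborhoods. Let $K(\theta):=X:=\beta\Theta\times\{0,1\}$ for all $\theta$. Put $(t,1)\succ_\theta(t,0)$ if $(\theta,t)\in C$, and $(t,0)\succ_\theta(t,1)$ if $(\theta,t)\in C'$. No other distinct points are comparable. This is a Berge family in which $P$ is closed. If $u$ were a scalarization, the continuous function $(\theta,t)\mapsto u(\theta,(t,1))-u(\theta,(t,0))$ would be positive on $C$ and negative on $C'$. This would give disjoint neighborhoods of $C$ and $C'$, a contradiction.
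\end{proof}

\end{document}
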